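\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cited}{Proposition}
\renewcommand{\thecited}{\Alph{cited}}
\numberwithin{equation}{section}
\def\S{\mathbb S}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\D{\mathcal D}\def\K{\mathcal K}\def\B{\mathcal B}\def\J{\mathcal J}

\begin{document}
\title[Multilinear singular integrals with kernels in weighted spaces]
{The exact range of boundedness of multilinear singular integrals with kernels in weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $1<p_1,\dots,p_m,q<\infty$ for which $m$-linear homogeneous singular integrals map $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$, when the angular part of the kernel lies in $L^q$, has mean zero and vanishes near the diagonals $\theta_i=\theta_l$. Let $\kappa=\sum_i(1-q/p_i')_+$. On the line, the bound holds if and only if $\kappa<2$, or $\kappa=2$ and $q\le p_i\ne q'$ for all $i$. The case $m=2$ is a theorem of Honz\'ik, Lappas and Slav\'ikov\'a. We also solve the corresponding problem for power weights, give a version for $L\log L$ kernels, and show that in dimensions $n\ge2$ the exact condition is $\kappa<1$. The critical case $\kappa=2$ uses tools from additive combinatorics.
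\end{abstract}
\maketitle

\section{Introduction}

For $m\ge2$ and $\theta=(\theta_1,\dots,\theta_m)\in(\R^n)^m$, the multilinear Hilbert transform in the direction $\theta$ is $\operatorname{p.v.}\int_\R\prod_if_i(x-t\theta_i)\,dt/t$. It degenerates at the zeros of
\[
d(\theta)=\min_{i\ne l}|\theta_i-\theta_l|.
\]
Superposing these transforms with an odd density $\Omega$ on $\S^{mn-1}$ leads to the operator
\[
T_\Omega(\vec f)(x)=\operatorname{p.v.}\int_{\R^{mn}}\K(y)\prod_{i=1}^mf_i(x-y_i)\,dy,
\qquad \K(y)=\frac{\Omega(y/|y|)}{|y|^{mn}},
\]
which makes sense on Schwartz functions for every integrable $\Omega$ of mean zero. We determine exactly what is gained when $\Omega\in L^q$ avoids the degenerate directions. Unless stated otherwise,
\[
1<q<\infty,\qquad 1<p_1,\dots,p_m<\infty,\qquad \frac1p=\sum_{i=1}^m\frac1{p_i},\qquad
\kappa=\kappa(q,\vec p\,)=\sum_{i=1}^m\Big(1-\frac q{p_i'}\Big)_+ .
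\]
The estimate in question is
\begin{equation}\label{E:main}
\|T_\Omega(\vec f)\|_{L^p(\R^n)}\le C\|\Omega\|_{L^q(\S^{mn-1})}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
\end{equation}

Building on \cite{GHH,GHHP}, Dosidis and Slav\'ikov\'a \cite{DS} showed that \eqref{E:main} holds for all $\Omega$ of mean zero precisely when $\kappa<1$. Weak-type bounds at $\kappa=1$ were recently obtained for $n\ge2$ by Cen \cite{Ce2}. Honz\'ik, Lappas and Slav\'ikov\'a \cite{HLS} discovered that for $m=2$, $n=1$ the restriction disappears if $\Omega$ vanishes near $\{d=0\}$; see \cite{LP} for maximal truncations. For other $m$ and $n$ their results are negative. Under the same support condition, \eqref{E:main} fails for $m\ge3$, $n=1$ if $1/p>m-(m-2)/q$, and for $m=2$, $n\ge2$ if $1/p>2-(n-1)/(nq)$. They suggested that positive results in these cases would require a different operator. Our first theorem shows that on the line this is not so.

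\begin{theorem}\label{T:support}
Let $n=1$ and $m\ge2$. The following are equivalent.

\textup{(i)} For every $\delta>0$ there is $C$ such that \eqref{E:main} holds for all $\Omega\in L^q(\S^{m-1})$ of mean zero supported in $\{d\ge\delta\}$.

\textup{(ii)} The exponents satisfy
\begin{equation}\label{E:range}
\kappa<2,\qquad\text{or}\qquad \kappa=2\ \text{ and }\ q\le p_i\ne q'\ \text{ for all }i.
\end{equation}
\end{theorem}

If $m=2$, then $\kappa<2$ always, and we recover \cite[Theorem 1]{HLS}. If $m=3$, then \eqref{E:range} reads
\[
\frac1p+\frac1q<3,\qquad\text{or}\qquad\frac1p+\frac1q=3\ \text{ and }\ q\le\min\{p_1,p_2,p_3\}.
\]
For instance, $q=4/3$ gives the critical bound $L^{4/3}\times L^{4/3}\times L^{4/3}\to L^{4/9}$, which without the support condition requires $q>8/3$. Unlike in \cite{DS}, the strong-type estimate survives on part of the boundary.

We obtain Theorem \ref{T:support} together with its weighted form. Write $\|\Omega\|_{q,a}=\|d^{-a}\Omega\|_{L^q(\S^{m-1})}$.

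\begin{theorem}\label{T:weight}
Let $n=1$, $m\ge2$ and $a\ge0$. There is $C$ such that
\begin{equation}\label{E:weight}
\|T_\Omega(\vec f)\|_{L^p(\R)}\le C\|\Omega\|_{q,a}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R)}
\end{equation}
for all $\Omega$ of mean zero if and only if \eqref{E:range} holds and $\kappa<1+aq$.
\end{theorem}

For $m=2$ the condition becomes $a>1/p+1/q-2$, as in \cite[Theorem 2]{HLS}. The proof also lets us replace $L^q$ by $L\log L$. For such kernels, bounds with $p\ge1$ are due to Cen \cite{Ce1}, following work of Dan and Xue \cite{DX}; they need no support condition.

\begin{theorem}\label{T:log}
Let $n=1$, $m\ge2$, $\delta>0$ and $p>1/2$. Then \eqref{E:main} holds with $\|\Omega\|_{L\log L}$ in place of $\|\Omega\|_{L^q}$, for all $\Omega$ of mean zero supported in $\{d\ge\delta\}$.
\end{theorem}

For $m=2$ this covers all exponents. For $m\ge3$ the statement is false when $p<1/2$, by Theorem \ref{T:support} with $q$ near $1$. We do not decide the case $p=1/2$ of Theorem \ref{T:log}.

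Let us explain the geometry behind Theorem \ref{T:weight}. If $d(\theta)>0$, any two of the points $z_i=x-t\theta_i$ determine $x$ and $t$. This gives an estimate at one scale for $\kappa\le2$, and a Calder\'on--Zygmund decomposition sums the scales when $\kappa<2$. (See \cite{CDY} for another passage from one scale to many, through sparse bounds.)

When $\kappa=2$ there is no room to spare, and we study the sets that nearly saturate the estimate at one scale. They carry many solutions of $z_3=z_2+\tau(z_1-z_2)$. Linearity in $z$ forces them to resemble generalized arithmetic progressions. The product $\tau(z_1-z_2)$ then forces them to concentrate on short intervals, by a sum-product argument. We show that only one of the functions $f_i$ can use the same such set at many scales, which is the source of the condition $q\le p_i$. A link between trilinear averages and additive combinatorics was found earlier by Christ \cite{Ch}.

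In higher dimensions the support condition gains nothing.

\begin{theorem}\label{T:high}
Let $n\ge2$ and $m\ge2$. Statement \textup{(i)} of Theorem \ref{T:support}, with $\S^{mn-1}$ in place of $\S^{m-1}$, holds if and only if $\kappa<1$.
\end{theorem}

This sharpens \cite[Theorem 3(i)]{HLS}. Lin and Slav\'ikov\'a \cite{LS} observed a similar effect for averages of triangular Hilbert transforms.

\medskip
Section \ref{S:overview} reduces the positive part of Theorem \ref{T:weight} to two propositions. They are proved in Sections \ref{S:CZ}--\ref{S:sum}, and Theorem \ref{T:log} is proved along the way. Section \ref{S:counter} contains the counterexamples for Theorems \ref{T:support} and \ref{T:weight}, and Section \ref{S:high} treats $n\ge2$.

\subsection*{Notation}
Constants $c,C>0$ and those implicit in $\lesssim$, $\approx$ may depend on $m$, $n$, $a$ and the exponents. We write $\sigma$ for normalized surface measure, $\chi_A$ for a characteristic function, $\langle f\rangle_I$ for the average of $f$ over $I$, and $\mathcal M$ for the dyadic maximal operator of the grid in use. Dyadic intervals are half-open, and $\log=\log_2$.

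\section{Proof of Theorem \ref{T:weight}: Overview}\label{S:overview}

Until Section \ref{S:high} we take $n=1$. For $k\in\Z$ and any integrable $\Omega$, put
\[
T_k^\Omega(\vec f)(x)=\frac1{\ln2}\int_{2^{k-1}}^{2^k}\int_{1/2<|y|\le1}\K(y)\prod_{i=1}^mf_i(x-ty_i)\,dy\,\frac{dt}t .
\]
The kernel of $T_k^\Omega$ is $\K$ times a nonnegative radial function supported in $2^{k-2}\le|y|\le2^k$, and these radial functions add up to $1$.

We use two groups of known results.

\begin{cited}[{\cite[Theorem 2]{DS}, \cite[Theorem 1.1]{Ce1}}]\label{P:A}
Let $\Omega$ have mean zero and $n\ge1$. If $\kappa<1$, in particular if $p>1$, then \eqref{E:main} holds. If $p\ge1$, then \eqref{E:main} holds with $\|\Omega\|_{L\log L}$ in place of $\|\Omega\|_{L^q}$.
\end{cited}

The second assertion is needed only for Theorem \ref{T:log}. The next statement collects the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequality and a theorem of Sanders.

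\begin{cited}[{\cite[Chapters 2 and 6]{TV}, \cite[Theorem 1.1]{Sa}}]\label{P:B}
Let $K\ge4$ and let $Y\subset\Z$ be finite and nonempty. The following hold with an absolute constant $C$.

\textup{(i)} If $y_1+y_2=y_3+y_4$ has at least $(\#Y)^3/K$ solutions in $Y$, then some $Y_1\subset Y$ satisfies $\#Y_1\ge K^{-C}\#Y$ and $\#(Y_1+Y_1)\le K^C\#Y_1$.

\textup{(ii)} If $\#(Y+Y)\le K\#Y$, then $\#(Y+Y+Y-Y-Y)\le K^5\#Y$. Moreover, $Y+Y-Y-Y$ contains a set $P=\xi(\Z^e\cap B)$ with $\#P\ge2^{-(\log K)^C}\#Y$. Here $e\le(\log K)^C$, $B\subset\R^e$ is a symmetric box, and $\xi$ is a linear functional that is injective on $\Z^e\cap B$.
\end{cited}

We prove our estimates for dyadic step functions of compact support. For these, and $\Omega$ of mean zero, $T_\Omega=\sum_kT_k^\Omega$, and the sum is finite away from the jumps. Mollification shows that it agrees almost everywhere with the extension of $T_\Omega$ given by Proposition \ref{P:A}. The estimates then pass to Schwartz functions by density and Fatou's lemma.

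\begin{prop}\label{P:open}
If $\kappa<\min\{2,1+aq\}$, then \eqref{E:weight} holds.
\end{prop}

\begin{prop}\label{P:critical}
Let $\kappa=2$, $q\le p_i\ne q'$ for all $i$, and $a>1/q$. Let $h\ge6$ be an integer, and let $\Omega$ have mean zero and be supported in $\{d\ge2^{6-h}\}$. Then
\[
\|T_\Omega(\vec f)\|_p\lesssim h^C2^{ha}\|\Omega\|_q\prod_i\|f_i\|_{p_i}.
\]
\end{prop}

\begin{proof}[Proof of sufficiency in Theorems \ref{T:support} and \ref{T:weight}]
In Theorem \ref{T:weight}, only the case $\kappa=2$, $a>1/q$ remains. Fix $h_0\ge6$ so that $D_{h_0}=\{d\ge2^{6-h_0}\}$ has positive measure, and let $D_h=\{2^{6-h}\le d<2^{7-h}\}$ for $h>h_0$. The functions
\[
\Omega^h=\Omega\chi_{D_h}-\frac{\chi_{D_{h_0}}}{\sigma(D_{h_0})}\int_{D_h}\Omega\,d\sigma
\]
have mean zero, add up to $\Omega$ in $L^q$, and satisfy $\|\Omega^h\|_q\lesssim2^{-ha}\|\Omega\|_{q,a}$. Apply Proposition \ref{P:critical} with some $a'\in(1/q,a)$ and sum over $h$. Sufficiency in Theorem \ref{T:support} follows on taking $a=1$.
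\end{proof}

\section{Proof of Theorem \ref{T:weight}: Calder\'on--Zygmund decomposition}\label{S:CZ}

We begin with two estimates at unit scale. In both, the $f_i$ are supported in $[-1,2)$. Let
\[
\Lambda_\Omega(\vec f)=\int_{\S^{m-1}}|\Omega(\theta)|\int_{2^{-6}}^1\int_\R\prod_{i=1}^m|f_i(x-t\theta_i)|\,dx\,dt\,d\sigma(\theta),
\]
so that $\|T_0^\Omega(\vec f)\|_1\lesssim\Lambda_\Omega(\vec f)$.

\begin{lemma}\label{L:one}
If $1\le q,r_i<\infty$ and $\kappa(q,\vec r\,)\le\min\{2,1+aq\}$, then $\Lambda_\Omega(\vec f)\lesssim\|\Omega\|_{q,a}\prod_i\|f_i\|_{r_i}$.
\end{lemma}

\begin{proof}
Choose $\alpha_i\in[(1-q/r_i')_+,1]$ with sum $|\alpha|=\min\{2,1+aq\}$. After lowering $r_i$, we may assume $1/r_i=1/q'+\alpha_i/q$. Normalize $F_i=|f_i|^{r_i}$ in $L^1$. Then
\[
\iint F_i(x-t\theta_i)\,dx\,dt\le1,\qquad \iint F_i(x-t\theta_i)F_l(x-t\theta_l)\,dx\,dt\le d(\theta)^{-1}\quad(i\ne l).
\]
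The vector $\alpha$ is a convex combination of $0$--$1$ vectors with one or two nonzero entries, and the latter have total weight $|\alpha|-1$. By H\"older's inequality,
\[
\iint\prod_iF_i(x-t\theta_i)^{\alpha_i}\,dx\,dt\le d(\theta)^{1-|\alpha|}\lesssim d(\theta)^{-aq}.
\]
Also $\Lambda_1(\vec F)\lesssim1$, by passing to the variable $y=t\theta$. Since $|f_i|=F_i^{1/q'}F_i^{\alpha_i/q}$, another application of H\"older's inequality finishes the proof.
\end{proof}

The next lemma gains from the radial average, which is used to a similar effect in \cite{Ce2}.

\begin{lemma}\label{L:decay}
Let $1<q,r_i<\infty$, $\kappa(q,\vec r\,)<\min\{2,1+aq\}$ and $e\ge0$. If some $f_i$ has mean zero on every dyadic interval of length $2^{-e}$, then $\|T_0^\Omega(\vec f)\|_1\lesssim2^{-ce}\|\Omega\|_{q,a}\prod_i\|f_i\|_{r_i}$.
\end{lemma}

\begin{proof}
Say the function is $f_1$, and suppose first that all $|f_i|\le1$. Pair $T_0^\Omega(\vec f)$ with a function bounded by $\chi_{[-2,3]}$, apply the Cauchy--Schwarz inequality in $y\in\R^m$, and expand the square. The integrals in $y_2,\dots,y_m$ are bounded, so
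\[
\|T_0^\Omega(\vec f)\|_1^2\lesssim\|\Omega\|_2^2\int_{[-2,3]^2\times[\frac12,1]^2}\Big|\int_\R f_1(x-ty)\overline{f_1(x'-t'y)}\,dy\Big|\,dx\,dx'\,dt\,dt'.
\]
By Cauchy--Schwarz and Plancherel's theorem in $x$, the square of the last integral is at most a multiple of
\[
\iiint|\widehat{f_1}(\xi)|^2|\widehat{f_1}(\xi t/t')|^2\,d\xi\,dt\,dt'\lesssim\int\frac{|\widehat{f_1}(\xi)|^2}{1+|\xi|}\,d\xi\lesssim2^{-e/2}.
\]
In the last step we used $|\widehat{f_1}(\xi)|\lesssim2^{-e}|\xi|$ for $|\xi|\le2^{e/2}$.

Let $\mathbb E_e$ denote averaging over dyadic intervals of length $2^{-e}$. We have shown that the $L^1$-valued multilinear map $(\Theta,\vec f)\mapsto T_0^{d^a\Theta}(f_1-\mathbb E_ef_1,f_2,\dots,f_m)$ has norm $\lesssim2^{-e/8}$ on $L^2\times(L^\infty)^m$. By Lemma \ref{L:one}, it is bounded uniformly in $e$ at all exponents near $(q,\vec r\,)$. The multilinear Riesz--Thorin theorem gives the claim.
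\end{proof}

We turn to the decomposition. Let $\|f_i\|_{p_i}=1$. Fix $\beta<1$ close to $1$, so that $r_i=\beta p_i>1$, and put
\[
F=\sum_i|f_i|^{p_i},\qquad H=(\mathcal MF^\beta)^{1/\beta}.
\]
Then $\|H\|_1\lesssim1$. For $\lambda\in2^\Z$, let $Q$ run over the maximal dyadic intervals with $\langle F^\beta\rangle_Q>\lambda^\beta$. Let $U=\bigcup Q=\{H>\lambda\}$ and $U^*=\bigcup3Q$, so that $\sum_\lambda\lambda|U^*|\lesssim1$. Write $f_i=g_i+b_i$ with $b_i=\sum_Q(f_i-\langle f_i\rangle_Q)\chi_Q$. These are step functions, and
\begin{equation}\label{E:CZ}
|g_i|\lesssim\min\{H,\lambda\}^{1/p_i},\qquad|b_i|\lesssim H^{1/p_i}\chi_U,\qquad\int_Q|b_i|^{r_i}\lesssim\lambda^\beta|Q|.
\end{equation}
For $B\subset\{1,\dots,m\}$ let $f_i^B=b_i$ if $i\in B$, and $f_i^B=g_i$ otherwise. To prove $\|T_\Omega(\vec f)\|_p\lesssim\mathcal A$, it suffices to show for every $B$ that
\begin{equation}\label{E:goal}
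\sum_\lambda\lambda\,\big|\{x\notin U^*:|T_\Omega(\vec f^B)(x)|>\mathcal A\lambda^{1/p}\}\big|\lesssim1.
\end{equation}
For an integer $N\ge0$, let $U_{k,N}$ be the union of those $Q$ with $2^{k-N}\le|Q|<2^k$.

\begin{lemma}\label{L:CZ}
\textup{(i)} Suppose that $T_\Omega$ has norm $\lesssim\mathcal A$ at input exponents $t_i$, where $t_i=r_i$ for $i\in B$ and $p_i<t_i<\infty$ for $i\notin B$. Then \eqref{E:goal} holds.

\textup{(ii)} Let $B_0\subset B$ satisfy $\sum_{i\in B_0}1/r_i\ge1$. Obtain $\vec f^{k,N}$ from $\vec f^B$ by restricting $b_i$ to $U_{k,N}$ for $i\in B_0$. If $\kappa(q,\vec r\,)<\min\{2,1+aq\}$, then for any $\Omega$,
\begin{equation}\label{E:bad}
\sum_k\|T_k^\Omega(\vec f^B)-T_k^\Omega(\vec f^{k,N})\|_{L^1(\R\setminus U^*)}\lesssim2^{-cN}\|\Omega\|_{q,a}\lambda^{1/p}|U|.
\end{equation}
With $\|\Omega\|_\infty$ in place of $\|\Omega\|_{q,a}$, this holds with no condition on $\kappa$. If $\sum_{i=1}^m1/r_i\le2$, then
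\begin{equation}\label{E:bad1}
\sum_k\|T_k^\Omega(\vec f^{k,N})\|_{L^1(\R\setminus U^*)}\lesssim N\|\Omega\|_{1,1}\lambda^{1/p}|U|.
\end{equation}
\end{lemma}

\begin{proof}
(i) By the inequalities of Chebyshev and Young and by \eqref{E:CZ}, the measure in \eqref{E:goal} is at most a multiple of
\[
\sum_i\lambda^{-t_i/p_i}\|f_i^B\|_{t_i}^{t_i}\lesssim\int\min\{(H/\lambda)^\beta,(H/\lambda)^{1+c}\}.
\]
Multiply by $\lambda$ and sum.

(ii) Let $I\not\subset U^*$ be dyadic with $|I|=2^k$. On $I$, the operator $T_k^\Omega$ sees only the restrictions of its inputs to $3I$. None of the three dyadic intervals forming $3I$ lies in a $Q$. So every $Q$ meeting $3I$ is contained in $3I$ and is shorter than $I$, and
\begin{equation}\label{E:avg}
\langle|f_i^B|^{r_i}\rangle_{3I}^{1/r_i}\lesssim\lambda^{1/p_i}.
\end{equation}
Let $V_l$ be the union of the $Q$ of length $2^l$. On $I$, the difference in \eqref{E:bad} is a sum over positive integers $(e_i)_{i\in B_0}$ with $e=\max e_i>N$, where in each term $b_i$ is restricted to $V_{k-e_i}$. By Lemma \ref{L:decay}, rescaled, and by \eqref{E:CZ} and \eqref{E:avg}, such a term has $L^1(I)$ norm at most $C2^{-ce}\|\Omega\|_{q,a}\lambda^{1/p}$ times
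\[
|I|\prod_{i\in B_0}\Big(\frac{|V_{k-e_i}\cap3I|}{|3I|}\Big)^{1/r_i}\le\sum_{i\in B_0}|V_{k-e_i}\cap3I|.
\]
Summing over $I$, $k$ and $(e_i)$ gives \eqref{E:bad}. For the version with $\|\Omega\|_\infty$, take $a=0$ and $q$ so large that $\kappa(q,\vec r\,)=0$. The same computation gives \eqref{E:bad1} if we use Lemma \ref{L:one} with $q=a=1$ and the identity $\sum_k|U_{k,N}|=N|U|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:open}]
Choose $\beta$ with $\kappa(q,\vec r\,)<\min\{2,1+aq\}$, and let $\mathcal A=\|\Omega\|_{q,a}$. If $\sum_{i\in B}1/r_i<1$, then \eqref{E:goal} follows from Proposition \ref{P:A} and Lemma \ref{L:CZ}(i), with $t_i$ large for $i\notin B$. Otherwise use \eqref{E:bad} with $B_0=B$, $N=0$, and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
Let $\|\Omega\|_{L\log L}=1$ and choose $\beta$ with $\sum_i1/r_i\le2$. The sets $B$ with $\sum_{i\in B}1/r_i<1$ are treated as above. For the others, split $\Omega=\sum_{j\ge1}\Omega_j$ by size, so that $|\Omega_j|\le2^j$ and $\sum_jj\|\Omega_j\|_1\lesssim1$. Apply \eqref{E:bad}, with the $L^\infty$ norm, and \eqref{E:bad1} to $\Omega_j$, with $B_0=B$ and $N$ a large multiple of $j$. The bounds add up to at most $C\delta^{-1}\lambda^{1/p}|U|$.
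\end{proof}

From here to the end of Section \ref{S:sum} we assume the hypotheses of Proposition \ref{P:critical}. Order the indices and choose $\rho$ so that $p_i<q'$ for $i\le s$ and $p_i>\rho>q'$ for $i>s$. Put $\nu=s-2$ and $1/p_0=\sum_{i\le s}1/p_i$. The condition $\kappa=2$ gives
\begin{equation}\label{E:crit}
\nu\ge1,\qquad\frac1{p_0}+\frac\nu q=s,\qquad\frac1{p_0}>2.
\end{equation}
Let $\|\Omega\|_q=1$. Cutting $|\Omega|$ at the values of its decreasing rearrangement at the points $2^{-\nu j}$, we partition $\{\Omega\ne0\}$ into sets $G_j$, $j\ge1$, with
\[
\sigma(G_j)\le2^{\nu(1-j)},\qquad|\Omega|\le\omega_j2^{\nu j/q}\ \text{ on }G_j,\qquad\sum_j\omega_j^q\lesssim1.
\]
The following estimate for a positive operator is proved in Section \ref{S:sum}.

\begin{prop}\label{P:positive}
Let $X_{k,j}\subset\R$ satisfy $\sum_k\chi_{X_{k,j}}\lesssim j^2$. Then the function
\[
\mathcal P=\sum_{j,k}\omega_j2^{\nu j/q}\,T_k^{\chi_{G_j}}\big((H^{1/p_i}\chi_{X_{k,j}})_{i\le s},(H^{1/p_i})_{i>s}\big)
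\]
satisfies $\|\mathcal P\|_p\lesssim h^C2^{ha}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{P:critical}]
We verify \eqref{E:goal} with $\mathcal A=h^C2^{ha}$. Let $B_0=\{1,\dots,s\}$. If $B_0\not\subset B$, take $t_i=r_i$ for $i\in B$ and $t_i=2p_i$ otherwise. Then $\kappa(q,\vec t\,)<2$ provided $\beta$ is close to $1$, so Proposition \ref{P:open} and Lemma \ref{L:CZ}(i) apply.

Let $B_0\subset B$. Apply \eqref{E:bad}, with the $L^\infty$ norm, to $\Omega\chi_{G_j}$ with $N=C_1j$. If $C_1$ is large, the errors add up to $O(\lambda^{1/p}|U|)$, which is acceptable. By \eqref{E:CZ}, what remains is at most a multiple of
\[
\sum_{j,k}\omega_j2^{\nu j/q}\,T_k^{\chi_{G_j}}\big((|b_i|\chi_{U_{k,C_1j}})_{i\le s},(|f_i^B|)_{i>s}\big).
\]
Split each of the first $s$ inputs according to whether $H>2^{C_2j}\lambda$ or not. By \eqref{E:CZ}, \eqref{E:avg} and the size of the kernel, the terms in which the $i$th input is restricted to $\{H>2^{C_2j}\lambda\}$ have $L^1(\R\setminus U^*)$ norm
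\[
\lesssim\lambda^{1/p}\sum_jj2^{\nu j/q}\int_{\{H>2^{C_2j}\lambda\}}(H/\lambda)^{1/p_i}.
\]
They contribute $\lesssim\sum_jj2^{\nu j/q}2^{-C_2j/p_i'}\lesssim1$ to \eqref{E:goal}, if $C_2$ is large. The last term is $\lesssim\mathcal P$ pointwise, where
\[
X_{k,j}=\bigcup_\lambda\big(U_{k,C_1j}\cap\{H\le2^{C_2j}\lambda\}\big).
\]
For a given $y$ there are $O(j)$ values of $\lambda$ with $\lambda<H(y)\le2^{C_2j}\lambda$, and each allows $O(j)$ values of $k$. So Proposition \ref{P:positive} applies. As $\mathcal P$ does not depend on $\lambda$, \eqref{E:goal} follows.
\end{proof}

\section{Proof of Theorem \ref{T:weight}: Structure of near-extremizers}\label{S:structure}

A \emph{profile} is a continuous function $\varphi$ on $(0,\infty)$ with the following property. The half-line splits into finitely many intervals on which $\varphi(r)/r$ and $\varphi(r)$ are alternately constant, with $\varphi(r)=r$ on the first and $\varphi$ equal to a constant $\varphi(\infty)$ on the last. The intervals on which $\varphi$ is constant are its \emph{plateaus}. Thus $\varphi(r)$ and $r/\varphi(r)$ are nondecreasing.

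Fix a dyadic grid $\D$, and let $A$ be a measurable subset of one of its intervals. The pair $(A,\varphi)$ is \emph{$L$-admissible} if $\varphi$ has at most $L$ plateaus and, for all $J\in\D$ and $r\le|J|$, at most $2^L\varphi(|J|)/\varphi(r)$ dyadic subintervals of $J$ of length $r$ meet $A$. In that case, for $J\in\D$,
\begin{equation}\label{E:restrict}
|A\cap J|\le2^L\varphi(|J|),\qquad\big(A\cap J,\min\{\varphi,\varphi(|J|)\}\big)\text{ is $L$-admissible}.
\end{equation}
Given $R\in\D$ and $j\ge1$, we always write $v=2^{-j}|R|$. An \emph{$L$-piece} for $(R,j)$ is a set $A$ such that
\begin{itemize}
\item $A$ lies in a dyadic subinterval of $R$ of length $2^{-\lfloor\sqrt j\rfloor}|R|$, and $2^{-L}v\le|A|\le2^Lv$;
\item $(A,\varphi)$ is $L$-admissible for some $\varphi$ with $\varphi(\infty)\le2^L|A|$.
\end{itemize}
These notions are invariant under rescaling, and in this section $R=[0,1)$. For $K\ge4$ we write $x\lessapprox y$ if $x\le2^{(\log K)^C}y$ with an absolute constant $C$.

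\begin{lemma}\label{L:Freiman}
Let $v>0$ and let $Y\subset\R$ be bounded, with $|Y|\le Kv$ and $\|\chi_Y*\chi_Y\|_2^2\ge v^3/K$. Then there are $A\subset Y$ and a profile $\varphi$ with at most $(\log K)^C$ plateaus such that $|A|\gtrapprox v$, $\varphi(\infty)\lessapprox v$, and for $0<r\le r'$,
\begin{equation}\label{E:cover}
(A-A)\cap[-r',r']\text{ is covered by }\lessapprox\varphi(r')/\varphi(r)\text{ intervals of length }r.
\end{equation}
\end{lemma}

\begin{proof}
By approximation in measure and dilation, we may assume $Y=Y_0+[0,1)$ with $Y_0\subset\Z$. Then $Y_0$ has at least $v^3/K$ additive quadruples. Proposition \ref{P:B} gives $Y_1\subset Y_0$ and $P=\xi(\Z^e\cap B)$ with $\#Y_1,\#P\gtrapprox v$ and $\#(Y_1-P)\lessapprox v$. By averaging, $\#(Y_1\cap(x+P))\gtrapprox v$ for some $x$. Put $A=(Y_1\cap(x+P))+[0,1)$ and
\[
B_r=\{z\in B:|\xi(z)|\le r\},\qquad N(r)=\#(\Z^e\cap B_r),\qquad\varphi_0(r)=\min\{r,1\}N(r).
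\]
Then $N(r)=1$ for $r<1$, and $\varphi_0\le\#P\lessapprox v$. The dilate $3B_r$ is covered by $13^e$ translates of $\frac12B_r$, so
\begin{equation}\label{E:double}
N(3r)\le\#(\Z^e\cap3B_r)\le13^eN(r).
\end{equation}

We first prove \eqref{E:cover} for $\varphi_0$. Let $1\le r\le r'$. The set in \eqref{E:cover} lies within distance $1$ of $\xi(\Z^e\cap2B_{r'})$. Choose a maximal family of $z\in\Z^e\cap2B_{r'}$ with $3r$-separated values $\xi(z)$. The sets $z+(\Z^e\cap B_r)$ are disjoint subsets of $3B_{r'}$, so the family has at most $13^eN(r')/N(r)$ members. This proves the claim for $r\ge1$. If $r<1\le r'$, subdivide the intervals of length $1$. The case $r'<1$ is trivial.

It remains to compare $\varphi_0$ with a profile. The span $V$ of $\Z^e\cap B_r$ increases with $r$, so it is constant on each of at most $e+1$ intervals. Consider one with $V\ne\{0\}$, and normalize volume on $V$ so that $\Z^e\cap V$ has covolume $1$. Then
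\[
2^{-e}\operatorname{vol}(B_r\cap V)\le N(r)\le(e+1)^e\operatorname{vol}(B_r\cap V).
\]
The first inequality follows by averaging over translates of $\frac12B_r\cap V$. The second holds because $e(B_r\cap V)$ contains a fundamental domain of the lattice. By Brunn's concavity theorem, the volume $g(t)$ of the slice $\{\xi=t\}$ of $B\cap V$ satisfies $(1-|t|/r_V)^eg(0)\le g(t)\le g(0)$ for $|t|\le r_V=\max_{B\cap V}\xi$. Hence $\operatorname{vol}(B_r\cap V)$ is proportional to $\min\{r,r_V\}$ up to a factor $\lessapprox1$.

Thus $(0,\infty)$ splits into at most $2e+2$ intervals, on each of which $\varphi_0(r)$ or $\varphi_0(r)/r$ is constant up to a factor $\lessapprox1$. Let $\varphi$ be the profile that is, respectively, constant or linear on these intervals. By \eqref{E:double}, the jumps of $\varphi_0$ are by factors $\lessapprox1$. Multiplying the $O(e+1)$ errors gives $\varphi\lessapprox\varphi_0\lessapprox\varphi$.
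\end{proof}

\begin{lemma}\label{L:inverse}
Let $(\log K)^{C_0}\le L\le j^{1/5}$, where $C_0$ is a large absolute constant, and let $v=2^{-j}$. Let $Y_1,Y_2,Y_3\subset[0,1)$ and $Z\subset\{\tau:K^{-1}\le|\tau|,|1-\tau|\le K\}$ have measure at most $Kv$. Suppose that
\[
\Gamma=\{(z_1,z_2,\tau)\in Y_1\times Y_2\times Z:\ |z_1-z_2|\ge K^{-1},\ z_3:=z_2+\tau(z_1-z_2)\in Y_3\}
\]
has measure at least $v^3/K$. Then $Y_1$ contains an $L$-piece.
\end{lemma}

\begin{proof}
\emph{Step 1: additive structure.} Delete from $Y_3$ the points where the image of Lebesgue measure on $\Gamma$ under $z_3$ has density less than $|\Gamma|/(2Kv)$. At least half of $\Gamma$ survives. So for some $\tau\in Z$, Fourier inversion and H\"older's inequality give
\[
\frac{v^2}{2K^2}\le\iint\chi_{Y_1}(z_1)\chi_{Y_2}(z_2)\chi_{Y_3}(\tau z_1+(1-\tau)z_2)\,dz_1\,dz_2\le K^{2/3}\prod_{i=1}^3\|\widehat{\chi_{Y_i}}\|_3.
\]
Since $\|\widehat{\chi_Y}\|_3^3\le\min\{|Y|^2,|Y|^{1/2}\|\chi_Y*\chi_Y\|_2\}$, Lemma \ref{L:Freiman} applies to $Y_3$ with a power of $K$ in place of $K$. We obtain $A\subset Y_3$ and $\varphi$. Because of the deletion, the part of $\Gamma$ with $z_3\in A$ has measure $\gtrapprox v^3$.

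Restrict to this part, and make the analogous deletion in $Y_1$. By Fubini's theorem there is a pair $(z_2,\tau)$ whose section $A_1\subset Y_1$ has measure $\gtrapprox v$. Then
\[
\Gamma'=\Gamma\cap\{z_1\in A_1,\ z_3\in A\}\quad\text{satisfies}\quad|\Gamma'|\gtrapprox v^3.
\]
An affine map of slope $\tau$ sends $A_1$ into $A$, so $(A_1,\varphi)$ is $L$-admissible by \eqref{E:cover}. Let $\ell=\lfloor\sqrt j\rfloor$. It now suffices to cover a subset of $A_1$ of measure $\gtrapprox v$ by $\lessapprox1$ intervals of length $2^{-\ell}$. Indeed, $A_1\cap J$ is then an $L$-piece for some dyadic $J$ of this length.

\emph{Step 2: many dilations.} For $z=(z_1,z_2)$ let $Z(z)=\{\tau:(z,\tau)\in\Gamma'\}$. By Cauchy--Schwarz,
\[
\iint|Z(z)\cap Z(z')|\,dz\,dz'\ge|\Gamma'|^2/|Z|\gtrapprox v^5.
\]
So we can fix $z'$ and $z_2$ such that $|Z(z)\cap Z(z')|\gtrapprox v$ for all $z_1$ in a set $A_2\subset A_1$ with $|A_2|\gtrapprox v$. For $z_1\in A_2$ put
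\[
V=z_2'+(z_1'-z_2')\big(Z(z)\cap Z(z')\big),\qquad t=\frac{z_1-z_2}{z_1'-z_2'}.
\]
Then $V\subset A$, $|V|\gtrapprox v$, $|t|\le K$ and $t(V-V)\subset A-A$.

\emph{Step 3: concentration.} The plateaus of $\varphi$ within $(0,1]$ have total logarithmic length $\log(1/\varphi(1))\ge j-L$, and there are at most $L$ of them. Hence $\varphi(r)=\varphi(2^{-\ell}r)$ for some $r\le1$.

For any $r'$, \eqref{E:cover} shows that $A$ is covered by $\lessapprox v/\varphi(r')$ intervals of length $r'$. One of them contains a part of $V$ of measure $\gtrapprox\varphi(r')$. On the other hand, \eqref{E:cover} with very short intervals shows that subsets of $A$ of diameter at most $r$ have measure $\lessapprox\varphi(r)$. So there is $M$ with $1<M\lessapprox1$ such that, if $\varphi(r')=M\varphi(r)$, each set $V-V$ contains a point $w$ with $r<w\le r'$.

If no such $r'$ exists, then $\varphi(\infty)\le M\varphi(2^{-\ell}r)$. By \eqref{E:cover}, $A$, and hence $A_1$, is covered by $\lessapprox1$ intervals of length $2^{-\ell}$, and we are done.

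Otherwise $w$ and $tw$ belong to $(A-A)\cap[-Kr',Kr']$. This set is covered by $\lessapprox KM\lessapprox1$ intervals of length $2^{-\ell}r$. Classify the points $z_1\in A_2$ by the pair of intervals containing $w$ and $tw$. For $z_1,\tilde z_1$ in one class,
\[
|t-\tilde t|\,w\le|tw-\tilde t\tilde w|+|\tilde t|\,|w-\tilde w|\le2K2^{-\ell}r.
\]
Thus $|z_1-\tilde z_1|\le|t-\tilde t|\le2K2^{-\ell}$, which gives the required covering of $A_2$.
\end{proof}

We now refine Lemma \ref{L:one}. Fix $j$ and nonnegative functions $\psi_{s+1},\dots,\psi_m$ on $[0,1)$ with $\|\psi_i\|_\rho\le1$. For $Y_1,\dots,Y_s\subset[0,1)$ put
\[
\B(\vec Y)=2^{\nu j/q}\Lambda_{\chi_{G_j}}(\chi_{Y_1},\dots,\chi_{Y_s},\psi_{s+1},\dots,\psi_m).
\]
Let $\tilde p_i$ be close to $p_i$ for $i\le s$, and define $\tilde q$ by $\sum_{i\le s}1/\tilde p_i+\nu/\tilde q=s$. Lemma \ref{L:one} at these exponents and \eqref{E:crit} give
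\[
\B(\vec Y)\lesssim2^{ha}\prod_{i\le s}|Y_i|^{1/p_i}(|Y_i|/v)^{1/\tilde p_i-1/p_i}.
\]
Take $1/\tilde p_i=(1\pm3c_0)/p_i$, with a small $c_0<1/3$ and the best choice of signs. With $\zeta(t)=\min\{t,1/t\}^{c_0}$ we obtain
\begin{equation}\label{E:basic}
\B(\vec Y)\lesssim2^{ha}\prod_{i\le s}\big(|Y_i|\,\zeta(|Y_i|/v)^3\big)^{1/p_i}.
\end{equation}
Write $[Y]=|Y|\,\zeta(|Y|/v)^2$, which increases with $Y$. From now on $L$ ranges over $16,32,64,\dots$.

\begin{lemma}\label{L:refined}
To each $Y\subset[0,1)$ and $L\le j^{1/5}$ one can assign a set $Y^L\subset Y$, which is a union of at most $4^L$ disjoint $L$-pieces, so that
\[
\B(\vec Y)\lesssim h^C2^{ha}\Big(j^{-6m}\prod_{i\le s}[Y_i]^{1/p_i}+\sum_{L\le j^{1/5}}L^{-6m}\prod_{i\le s}[Y_i^L]^{1/p_i}\Big).
\]
\end{lemma}

\begin{proof}
We first prove the following claim, for a suitable $C_3>1$.

\emph{Let $K\ge2^h$ and $(\log K)^{C_3}\le L\le j^{1/5}$. If all $|Y_i|\le Kv$ and $\B(\vec Y)>K^{-3m}v^{1/p_0}$, then every $Y_i$ contains an $L$-piece.}

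By symmetry we consider $Y_1$. Apply Lemma \ref{L:one} with the exponents $p_1,\dots,p_s,q',\dots,q'$. Since $\rho>q'$, the parts of the $\psi_i$ exceeding a large power of $K$ contribute at most half of $\B(\vec Y)$. So by \eqref{E:crit}, the function
\[
w(\theta)=|\{(x,t)\in\R\times[2^{-6},1]:x-t\theta_i\in Y_i\text{ for all }i\le s\}|
\]
satisfies $\int_{G_j}w\,d\sigma\ge K^{-C}v^s$. As $\sigma(G_j)\lesssim v^{s-2}$, at least half of this integral comes from a set $G'\subset G_j$ on which $w\ge K^{-C'}v^2$.

Let $W(\tau)$ be the measure of the set of $(z_1,z_2)\in Y_1\times Y_2$ with $|z_1-z_2|\ge K^{-1}$ and $z_2+\tau(z_1-z_2)\in Y_3$. Then $\int W\le K^4v^3$. Hence
\[
Z=\{\tau:K^{-1}\le|\tau|,|1-\tau|\le K,\ W(\tau)\ge K^{-C'-1}v^2\}
\]
has measure at most $K^{C'+5}v$. Since $d\ge2^{6-h}$ on $G_j$, the substitution $z_i=x-t\theta_i$ shows that $(\theta_3-\theta_2)/(\theta_1-\theta_2)\in Z$ for $\theta\in G'$. In the variables $x$ and $z_i=x-t\theta_i$, $1\le i\le m$, we therefore get
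\[
K^{-C}v^s\lesssim\int_{G'}w\,d\sigma\lesssim(Kv)^{s-3}\int_ZW(\tau)\,d\tau.
\]
Lemma \ref{L:inverse}, with a power of $K$ in place of $K$, proves the claim.

Now put $Y^8=\emptyset$. For $L\le j^{1/5}$, obtain $Y^L$ from $Y^{L/2}$ by adding disjoint $L$-pieces in $Y$, until there are $4^L$ pieces in all or no further one exists. For the first $L>j^{1/5}$ put $Y^L=Y$. By telescoping, it suffices to prove for each of these $L$ and each $l\le s$ that
\[
\B(Y_1^L,\dots,Y_l^L\setminus Y_l^{L/2},\dots,Y_s^L)\lesssim h^C2^{ha}L^{-30m}\prod_{i\le s}[Y_i^L]^{1/p_i}.
\]
For $L\le16h^{C_3}$ this follows from \eqref{E:basic}. For larger $L$, define $K\ge2^h$ by $(\log K)^{C_3}=L/2$. Then $K$ grows faster than any power of $L$. If some $|Y_i^L|$ lies outside $[v/K,Kv]$, the spare factor $\zeta$ in \eqref{E:basic} gains a power of $K$.

Otherwise $|Y_l^{L/2}|\le Kv<2^{L/2}v$, so $Y_l^{L/2}$ has fewer than $4^{L/2}$ pieces. Hence $Y_l\setminus Y_l^{L/2}$ contains no $(L/2)$-piece. By the claim, the left-hand side is at most $K^{-3m}v^{1/p_0}$. This is at most $K^{-m}\prod_i[Y_i^L]^{1/p_i}$, because $[Y_i^L]\ge K^{-2}v$.
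\end{proof}

\section{Proof of Theorem \ref{T:weight}: Summation over scales}\label{S:sum}

We need a packing estimate for pieces. Fix a grid $\D$, a set $E$ of finite measure, and $L$. Give an $L$-admissible pair $(A,\varphi)$ the \emph{weight} $|A|\min\{1,2^L|A|/\varphi(\infty)\}$, so that the weight of an $L$-piece is its measure. For $J\in\D$, let $\Phi(J)$ be the supremum of the total weight of at most $4^L$ admissible pairs whose sets are disjoint subsets of $E\cap J$. Then $\Phi$ increases with $J$, and $\Phi(J)\le|E\cap J|$.

Let $J^+$ be the ancestor of $J$ of length $2^{13L}|J|$. Call $J$ \emph{isolated} if $\Phi(J^+)\le2\Phi(J)$. For $b\in\Z$, let $N(b)$ be the largest number of disjoint isolated intervals with $2^b<\Phi(J)\le2^{b+1}$.

\begin{lemma}\label{L:packing}
We have $\sum_b2^bN(b)\lesssim L^2|E|$.
\end{lemma}

\begin{proof}
Choose such disjoint families for finitely many $b$, let $\J$ be their union, and put $\Sigma=\sum_{J\in\J}\Phi(J)$. Strictly nested members of $\J$ have different indices $b$. Let $t=13L^2$. For $J\in\J$, let $\J(J)$ consist of the first $t$ generations of $\J$ strictly inside $J$. Let $S_J$ be the set of points of $J$ lying in fewer than $t$ members of $\J(J)$.

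Fix $J\in\J$ and an admissible pair $(A,\varphi)$ with $A\subset E\cap J$ and $|A|>0$. Put
\[
\eta=\frac{|A|}{\varphi(\infty)},\qquad\varepsilon=\min\{1,2^L\eta\},\qquad\eta(I)=\frac{|A\cap I|}{\varphi(|I|)}\quad(I\in\D).
\]
Call $I$ \emph{thin} if $\eta(I)<4^{-L}\eta$.

Consider disjoint dyadic intervals $I$ that meet $A$ and whose lengths all lie in one of the at most $2L$ intervals defining $\varphi$. They satisfy $\sum\varphi(|I|)\le2^L\varphi(\infty)$. To see this, use admissibility at the shortest of the lengths in the case of a plateau, and at the longest otherwise. Applied to the maximal thin intervals meeting $A$, this shows that thin intervals cover a part of $A$ of measure at most $2L2^{-L}|A|\le|A|/2$.

Let $y\in A\setminus S_J$ lie in no thin interval. We claim that
\begin{equation}\label{E:charge}
\varepsilon|A\cap I|\le8^{-L}\Phi(I)\quad\text{for some }I\in\J(J)\text{ containing }y.
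\end{equation}
By \eqref{E:restrict}, every $I\in\D$ containing $y$ satisfies
\begin{equation}\label{E:lower}
\Phi(I)\ge|A\cap I|\min\{1,2^L\eta(I)\}\ge2^{-4L}\varepsilon\eta\,\varphi(|I|).
\end{equation}
Suppose that $y\in I\in\J(J)$ and $\Phi(I)<8^L\varepsilon|A\cap I|$. Since $\eta(I)\le2^L$, the first inequality in \eqref{E:lower} gives $2^{-L}\eta(I)<8^L\varepsilon\le2^{4L}\eta$. Using also isolation and \eqref{E:lower} for $I^+$, we get
\[
2^{-4L-1}\varepsilon\eta\,\varphi(2^{13L}|I|)\le\Phi(I)<2^{8L}\varepsilon\eta\,\varphi(|I|).
\]
So $\varphi$ is not linear on $[|I|,2^{13L}|I|]$, and this interval meets a plateau. If $\phi$ is the value of $\varphi$ there, then $2^{-4L-1}\le\Phi(I)/(\varepsilon\eta\phi)<2^{8L}$. Each plateau thus allows at most $12L+2$ indices $b$. As $L(12L+2)<t$, the claim \eqref{E:charge} follows.

Consequently $\varepsilon|A|\le2|A\cap S_J|+2\cdot8^{-L}\sum_{I\in\J(J)}\Phi(I)$. Adding this for at most $4^L$ disjoint sets gives
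\[
\Phi(J)\le2|E\cap S_J|+2^{1-L}\sum_{I\in\J(J)}\Phi(I).
\]
A point lies in at most $t$ of the sets $S_J$, and an interval lies in at most $t$ of the families $\J(J)$. Hence $\Sigma\le2t|E|+2^{1-L}t\Sigma$. Since $2^{1-L}t<1/2$ for $L\ge16$, we conclude that $\Sigma\le4t|E|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:positive}]
\emph{Step 1: reduction to averages.} Every interval $[x-2^k,x+2^k]$ lies in an interval $R$ of length $2^{k+4}$ from either the standard grid or the grid $\{2^l([0,1)+z+(-1)^l/3):l,z\in\Z\}$. We may therefore fix one grid $\D$ and localize the inputs of $T_k$ to such $R\in\D$. For $i>s$, divide $H^{1/p_i}\chi_R$ by its $L^\rho$ average on $R$. On $R$ this average is at most $(\mathcal MH^{\rho/p_i})^{1/\rho}$, whose $L^{p_i}$ norm is $O(1)$. By H\"older's inequality, it suffices to prove
\[
\Big\|\sum_{R,j}\omega_jP_{R,j}\Big\|_{p_0}\lesssim h^C2^{ha},
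\]
where $P_{R,j}$ is $2^{\nu j/q}\chi_RT_k^{\chi_{G_j}}$ applied to the localized and normalized inputs.

We may replace $P_{R,j}$ by $\langle P_{R,j}\rangle_R\chi_R$, by the following standard argument (compare \cite{Bu}). Let $S$ be the sum after the replacement, and let $t>0$. Discard those $R$ on which the part of $S$ coming from $R$ and its ancestors exceeds $t$. They lie in $\{S>t\}$, so
\[
\Big|\Big\{\sum\omega_jP_{R,j}>t\Big\}\Big|\le|\{S>t\}|+t^{-1}\int\min\{S,t\}.
\]
Since $p_0<1$, integration against $t^{p_0-1}dt$ reduces matters to bounding $\|S\|_{p_0}$.

Let $E_u=\{2^u<H\le2^{u+1}\}$, so that $\sum_u2^u|E_u|\lesssim1$. For given $(R,j)$ put $Y_u=E_u\cap X_{k,j}\cap R$. With $\B$ and $[\,\cdot\,]$ computed after rescaling $R$ to $[0,1)$,
\begin{equation}\label{E:levels}
\langle P_{R,j}\rangle_R\lesssim\sum_{u_1,\dots,u_s}2^{\sum_iu_i/p_i}\,\B(Y_{u_1},\dots,Y_{u_s}).
\end{equation}
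For any sets $A_u\subset R$ we have
\begin{equation}\label{E:sup}
\sum_u(2^u[A_u])^{1/p_i}\lesssim\Big(\sup_u2^u\frac{|A_u|}{|R|}\zeta\Big(\frac{|A_u|}v\Big)\Big)^{1/p_i}.
\end{equation}
Indeed, the terms with $|A_u|/v\approx2^b$ are dominated by a geometric series, and the spare factor $\zeta$ allows summation in $b$.

\emph{Step 2: maximal estimates.} Let $\mu_{R,j}$ be the supremum in \eqref{E:sup} for $A_u=Y_u$. Call $u$ \emph{crowded} if $|E_u\cap R|>2^{j^{1/5}}v$, and let $\mu'_{R,j}$ be the same supremum over crowded $u$ only. For each $j$,
\begin{equation}\label{E:max}
\Big\|\sum_R\mu_{R,j}\chi_R\Big\|_1\lesssim j^2,\qquad\big\|\sup_R\mu_{R,j}\chi_R\big\|_1\lesssim1,\qquad\big\|\sup_R\mu'_{R,j}\chi_R\big\|_1\lesssim2^{-c_0j^{1/5}}.
\end{equation}
The first bound follows from the assumption on $X_{k,j}$. For the second, note that $\Psi(t)=t\zeta(2^jt)$ is increasing, so $\mu_{R,j}\le\sum_u2^u\Psi(\mathcal M\chi_{E_u})$ on $R$. The weak $(1,1)$ inequality gives $\int\Psi(\mathcal M\chi_{E_u})\lesssim|E_u|\sum_{b\in\Z}\zeta(2^b)$. For the third bound only the terms with $b\ge j^{1/5}-1$ occur.

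\emph{Step 3: choice of a heavy subinterval.} Let $\Phi_{u,L}$ and $N_{u,L}$ be the quantities of Lemma \ref{L:packing} for $E=E_u$. For $v\in2^\Z$ and $J\in\D$ define
\[
\Theta_v(J)=\sup L^{-5}2^u\min\Big\{8^Lv,\sum_I\Phi_{u,L}(I)\Big\}.
\]
The supremum is over $u$, $L$ and finite disjoint families of intervals $I\subset J$ that are isolated for $\Phi_{u,L}$ and satisfy $\Phi_{u,L}(I)\ge2^{-L}v$. Let $\Delta_v(J)$ be the smaller of the values of $\Theta_v$ at the two children of $J$. We claim that
\begin{equation}\label{E:light}
\sum_v\sum_J\Delta_v(J)\lesssim1.
\end{equation}

For $M\in2^\Z$, let $\mathcal N(v,M)$ be the largest number of disjoint intervals with $\Theta_v>M$. A finite binary tree has fewer branching points than leaves, so at most $\mathcal N(v,M)$ intervals have $\Delta_v>M$. Thus the sum in \eqref{E:light} is $\lesssim\sum_{v,M}M\mathcal N(v,M)$.

If $\Theta_v(J)>M$, a family witnessing this satisfies $M\le\sum_I\min\{M,L^{-5}2^u\Phi_{u,L}(I)\}$. Hence, with $W=L^{-5}2^{u+b+1}$,
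\[
M\mathcal N(v,M)\le\sum_{u,L,b}N_{u,L}(b)\min\{M,W\},
\]
where the sum is restricted by $v\le2^{L+b+1}$ and $M\le L^{-5}2^u8^Lv$. For fixed $u,L,b$, these conditions say that $v=2^{L+b+1-e}$ with $e\ge0$, and $M\le2^{4L-e}W$. So $\min\{M,W\}$ sums over $v$ and $M$ to $O(L^2W)$. By Lemma \ref{L:packing}, the total is $\lesssim\sum_{u,L}L^{-1}2^u|E_u|\lesssim1$. This proves \eqref{E:light}.

Given $(R,j)$, let $v=2^{-j}|R|$. Choose $R=R_0\supset R_1\supset\dots\supset R_h$, passing each time to a child with the larger value of $\Theta_v$. Put $\ell_{R,j}=|R|^{-1}\sum_{l<h}\Delta_v(R_l)$. Since $R$ and $v$ determine $j$, \eqref{E:light} gives
\begin{equation}\label{E:ell}
\Big\|\sum_{R,j}\ell_{R,j}\chi_R\Big\|_1\lesssim h.
\end{equation}

Suppose that $j\ge C_4h^2$ with $C_4$ large, that $L\le j^{1/5}$, and that $u$ is not crowded. We claim that
\begin{equation}\label{E:outside}
2^u|(Y_u\setminus R_h)^L|\le L^5\ell_{R,j}|R|.
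\end{equation}
Each piece of this set lies in an interval $J$ of length $2^{-\lfloor\sqrt j\rfloor}|R|$ with $\Phi_{u,L}(J)\ge2^{-L}v$, while $\Phi_{u,L}(R)\le2^{j^{1/5}}v$. So one of the first $\lceil2j^{1/5}\rceil$ intervals in the sequence $J,J^+,J^{++},\dots$ is isolated. Its length is at most $2^{39j^{2/5}-\lfloor\sqrt j\rfloor}|R|\le2^{-h}|R|$. It therefore lies in the sibling of one of $R_1,\dots,R_h$. The pieces inside any dyadic interval $I$ have total measure at most $\min\{8^Lv,\Phi_{u,L}(I)\}$. Taking the maximal ones among the isolated intervals just found, we see that the pieces in the sibling of $R_{l+1}$ have total measure at most $L^52^{-u}\Delta_v(R_l)$. This proves \eqref{E:outside}.

\emph{Step 4: conclusion.} Let $\gamma=1/p_0-1/q>1$. Omitting the indices $R,j$ on the right, we claim that
\begin{equation}\label{E:three}
\langle P_{R,j}\rangle_R\lesssim h^C2^{ha}\Big(\sum_{i\le s}(\mu')^{1/p_i}\mu^{1/p_0-1/p_i}+j^{-6m}\mu^{1/p_0}+\mu^{1/q}\ell^\gamma\Big).
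\end{equation}
By \eqref{E:basic} and \eqref{E:sup}, the second term suffices if $j<C_4h^2$. In the same way, the first term bounds the part of \eqref{E:levels} in which some $u_i$ is crowded.

In the remaining part, split each $Y_{u_i}$ into $Y_{u_i}\cap R_h$ and $Y_{u_i}\setminus R_h$. After rescaling, the points $x-t\theta_i$ in the definition of $\B$ are at least $2^{-h}$ apart. So only terms with at most one set inside $R_h$ are nonzero. Apply Lemma \ref{L:refined} to each of them, and sum over the $u_i$ by \eqref{E:sup}. The first term of that lemma gives $j^{-6m}\mu^{1/p_0}$. By \eqref{E:outside}, the term with index $L$ gives at most a multiple of
\[
L^{-6m}\max_{i\le s}\mu^{1/p_i}\min\{\mu,L^5\ell\}^{1/p_0-1/p_i}\le L^{-6m}\mu^{1/q}(L^5\ell)^\gamma.
\]
This inequality is where $q\le p_i$ is used. Summing over $L$ proves \eqref{E:three}.

Multiply \eqref{E:three} by $\omega_j\chi_R$ and sum over $R$. The exponents $1/p_0-1/p_i$ and $1/p_0$ exceed $1$. So by \eqref{E:max} and H\"older's inequality, the first two terms in the bracket contribute $L^{p_0}$ quasinorms
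\[
\lesssim j^{2/p_0}\big(2^{-cj^{1/5}}+j^{-6m}\big).
\]
Their $p_0$th powers are summable in $j$, because $mp_0>1$. For the third term we have the pointwise bound
\[
\sum_{R,j}\omega_j\mu_{R,j}^{1/q}\ell_{R,j}^\gamma\chi_R\le\Big(\sum_j\omega_j^q\sup_R\mu_{R,j}\chi_R\Big)^{1/q}\Big(\sum_{R,j}\ell_{R,j}\chi_R\Big)^\gamma.
\]
By \eqref{E:max}, \eqref{E:ell} and H\"older's inequality, its $L^{p_0}$ quasinorm is $\lesssim h^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{T:weight}: Counterexamples}\label{S:counter}

We prove necessity in Theorems \ref{T:support} and \ref{T:weight}. The first example is a multiscale version of the one in \cite[Theorem 3(ii)]{HLS}, and the third adapts examples from \cite{DS,HLS}.

Let $p_1,\dots,p_s$ be the exponents smaller than $q'$, with $p_1$ the smallest. Define $\nu$ and $p_0$ as before, so that $1/p_0=s+(\kappa-s)/q$. In each example, $\Omega$ is bounded and nonnegative on the positive orthant, is extended as an odd function, and vanishes elsewhere. We test $T_\Omega$ on the reflections of bounded, compactly supported functions $f_i\ge0$ on $[0,\infty)$; this is allowed by mollification and Fatou's lemma. For $x>0$ the result is
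\[
T(x)=\int\K(x+z_1,\dots,x+z_m)\prod_if_i(z_i)\,dz,
\]
and the integrand is nonnegative. Below, $N$ is a large integer.

In the first two examples, let $\tau_i=(y_i-y_1)/(y_2-y_1)$ and
\[
\Omega(y/|y|)=\omega(\tau_3,\dots,\tau_m)\quad\text{if }y_2>y_1\text{ and }2\le\frac{y_1}{y_2-y_1}\le8.
\]
Here $\omega\ge0$ is restricted to the cube $\{|\tau_i-c_i|\le1/4,\ 3\le i\le m\}$, for distinct $c_i\in\{-1,2,3,\dots,m-1\}$. Then $d\gtrsim1$ on the support of $\Omega$, and $\|\Omega\|_q\approx\|\omega\|_q$. At $y=(x+z_i)_i$ the ratios $\tau_i$ do not depend on $x$.

\medskip\noindent
\emph{Example 1: $\kappa>2$, or $\kappa=2$ and $p_1<q$.} Here $s\ge3$. Let $c_i=i-1$ and, with sums over $N<k\le2N$,
\begin{gather*}
f_1=\chi_{[0,1]},\qquad f_i=\sum_k\chi_{c_i2^k+[0,1]}\quad(2\le i\le s),\qquad f_i=\sum_k2^{-k/p_i}\chi_{2^k[c_i,c_i+\frac18]}\quad(i>s),\\
\omega=\sum_k2^{k\nu/q}\chi_{\{|\tau_i-c_i|\le4m2^{-k},\ 3\le i\le s\}}.
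\end{gather*}
Then $\|\Omega\|_q\prod_i\|f_i\|_{p_i}\approx N^{1/q+1/p-1/p_1}$. For $x\in2^k[3,4]$, the $k$th terms alone give
\[
T(x)\gtrsim2^{k\nu/q}2^{-km}\prod_{i>s}2^{k/p_i'}=2^{-k/p}2^{k(\kappa-2)/q}.
\]
Thus $\|T\|_p\gtrsim N^{1/p}2^{N(\kappa-2)/q}$, and \eqref{E:main} fails in both cases.

\medskip\noindent
\emph{Example 2: $\kappa=2$ and $p_m=q'$.} Let $c_i=i-1$ for $i<m$, $c_m=-1$ and $\eta=2^{-N}$. With sums over $1\le k\le N$, put
\begin{gather*}
f_i=\sum_k(\eta2^k)^{-1/p_i}\chi_{2^k[i,i+\eta]}\quad(i\le s),\qquad f_i=\sum_k2^{-k/p_i}\chi_{2^k[i,i+\frac18]}\quad(s<i<m),\\
f_m(z)=z^{-1/q'}\chi_{[\eta,2^N]}(z),\qquad\omega=\eta^{-\nu/q}(\eta+|\tau_m+1|)^{-1/q}\chi_{\{|\tau_i-c_i|\le4m\eta,\ 3\le i\le s\}}.
\end{gather*}
Then $\|\Omega\|_q\prod_i\|f_i\|_{p_i}\approx N^{1/q+1/p}$. For $x\in2^k[3,4]$, keep the $k$th terms and $z_m\in2^k[\eta,1/8]$. There $\eta+|\tau_m+1|\lesssim2^{-k}z_m$, so the integral in $z_m$ contributes $\gtrsim N2^{k/q}$. Hence $T(x)\gtrsim N2^{-k/p}$ and $\|T\|_p\gtrsim N^{1+1/p}$. Again \eqref{E:main} fails.

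These two examples show that \eqref{E:range} is necessary in both theorems.

\medskip\noindent
\emph{Example 3: $\kappa\ge1+aq$.} Here $s\ge2$. With $N<k\le2N$, put
\[
f_i=\chi_{[2i,2i+1]}\quad(i\le s),\qquad f_i=\sum_k2^{-k/p_i}\chi_{2^k[2i,2i+1]}\quad(i>s).
\]
Let $G_k$ be the set of directions of $(x+z_i)_i$, where $x\in2^k[1,2]$, $z_i\in[2i,2i+1]$ for $i\le s$, and $z_i\in2^k[2i,2i+1]$ for $i>s$. Then $\sigma(G_k)\lesssim2^{-k(s-1)}$ and $d\approx2^{-k}$ on $G_k$, so these sets have bounded overlap. On the positive orthant let $\Omega=\sum_k2^{k((s-1)/q-a)}\chi_{G_k}$. Then
\[
\|\Omega\|_{q,a}\prod_i\|f_i\|_{p_i}\lesssim N^{1/q+1/p-1/p_0},\qquad T(x)\gtrsim2^{-k/p}2^{k(\kappa-1-aq)/q}\quad\text{on }2^k[1,2].
\]
So $\|T\|_p\gtrsim N^{1/p}$. Since $1/p_0=s/q'+\kappa/q>1/q$, estimate \eqref{E:weight} fails. This completes the proofs of Theorems \ref{T:support} and \ref{T:weight}.\qed

\section{Proof of Theorem \ref{T:high}}\label{S:high}

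Sufficiency is Proposition \ref{P:A}. Let $\kappa\ge1$, and take $\K$, $f_i$ and $T$ from Example 3 with $a=0$. Write points of $(\R^n)^m$ as $(y_i,y_i')_{i\le m}$ with $y\in\R^m$ and $y_i'\in\R^{n-1}$, and define
\[
\widetilde\K(y,y')=\K(y)|y|^{-m(n-1)}\prod_{i=1}^m\chi_{[2i,2i+1]}(|y_i'|/|y|).
\]
This kernel is odd and homogeneous of degree $-mn$. On its support, $|y_i'-y_l'|\ge|y|\gtrsim|(y,y')|$ for $i\ne l$. So its restriction $\widetilde\Omega$ to the sphere is supported in $\{d\gtrsim1\}$, uniformly in $N$. Integration over an annulus gives $\|\widetilde\Omega\|_q\lesssim\|\Omega\|_q$.

Apply $T_{\widetilde\Omega}$ to the functions $f_i(-z)\chi_{\{|z'|\le2\varrho\}}$, with $\varrho$ large in terms of $N$. For $2^N\le x\le2^{2N+1}$ and $|x'|\le\varrho$, the result is a fixed positive multiple of $T(x)$. Both sides of \eqref{E:main} thus acquire the factor $\varrho^{(n-1)/p}$, and Example 3 shows that \eqref{E:main} fails.\qed

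\end{document}
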